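\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\vP}{\vec\Phi}
\DeclareMathOperator{\sech}{sech}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Instability at the critical frequency]{A short proof of instability at the critical frequency for the generalized Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
The generalized Boussinesq equation
\[
\partial_t^2u-\partial_x^2u+\partial_x^2(\partial_x^2u+|u|^pu)=0
\]
has a solitary wave $\phi_\omega(x-\omega t)$ for each $\omega\in(-1,1)$. When $0<p<4$, the stable and unstable waves meet at $\omega^2=\frac p4$, and a theorem of Li, Ohta, Wu and Xue states that this borderline wave is orbitally unstable. We give a short proof for all $0<p<4$. It uses no virial identity: we pair the recentered solution with one fixed test function and show that the result increases in time.
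\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the generalized Boussinesq equation
\begin{equation}\label{eq:GBQ}
\partial_t^2u-\partial_x^2u+\partial_x^2\big(\partial_x^2u+f(u)\big)=0,\qquad f(u)=|u|^pu,\qquad (t,x)\in\R\times\R,
\end{equation}
where $p>0$ and $u$ is real-valued. For $|\omega|<1$ it has the solitary wave $\phi_\omega(x-\omega t)$, whose profile
\begin{equation}\label{eq:phi}
\phi_\omega(x)=\Big[\frac{(p+2)(1-\omega^2)}2\Big]^{\frac1p}\sech^{\frac2p}\Big(\frac p2\sqrt{1-\omega^2}\,x\Big)
\end{equation}
solves
\begin{equation}\label{eq:elliptic}
-\partial_x^2\phi_\omega+(1-\omega^2)\phi_\omega-\phi_\omega^{p+1}=0.
\end{equation}

As usual, we treat \eqref{eq:GBQ} as the system
\begin{equation}\label{eq:system}
u_t=v_x,\qquad v_t=\big(-u_{xx}+u-f(u)\big)_x
\end{equation}
for $\vec u=(u,v)^T$ in $X=H^1(\R)\times L^2(\R)$. The profile becomes $\vP_\omega=(\phi_\omega,-\omega\phi_\omega)^T$, and the momentum and energy are
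\[
Q(\vec u)=\int_\R uv\dx,\qquad
E(\vec u)=\frac12\int_\R(u_x^2+u^2+v^2)\dx-\frac1{p+2}\int_\R|u|^{p+2}\dx .
\]
Each $\vec u_0\in X$ gives rise to a unique maximal solution, which is continuous in time with values in $X$ and conserves $Q$ and $E$; see Liu \cite{Liu93} or \cite[Theorem 1.1]{BCDM}.

Let $0<p<4$. Bona and Sachs \cite{BS} showed that the solitary wave is orbitally stable if $\frac p4<\omega^2<1$, and Liu \cite{Liu93} showed that it is unstable if $\omega^2<\frac p4$. For small frequencies there is instability by blow-up \cite{Liu95,LOT}. At $\omega^2=\frac p4$ the derivative of $Q(\vP_\omega)$ in $\omega$ vanishes, which is the degenerate case of the theory of Grillakis, Shatah and Strauss \cite{GSS}. General results on such cases are due to Comech and Pelinovsky \cite{CP}, Ohta \cite{Ohta} and Maeda \cite{Maeda}. They do not cover \eqref{eq:system}, because its skew-symmetric operator is not onto and, for small $p$, its nonlinearity is not $C^2$. The degenerate case of \eqref{eq:system} was treated by Li, Ohta, Wu and Xue \cite{LOWX} with the virial method of Wu \cite{Wu}. That method has since been applied to the generalized BBM equation \cite{JW,Ning}.

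To state the theorem, we write
\[
U_\varepsilon(\vP_\omega)=\Big\{\vec u\in X:\ \inf_{y\in\R}\|\vec u-\vP_\omega(\cdot-y)\|_X<\varepsilon\Big\}.
\]

\begin{definition}
The wave $\phi_\omega(x-\omega t)$ is orbitally stable if to each $\varepsilon>0$ there corresponds $\delta>0$ such that every solution of \eqref{eq:system} with $\|\vec u(0)-\vP_\omega\|_X<\delta$ is global and never leaves $U_\varepsilon(\vP_\omega)$. It is orbitally unstable if this fails.
\end{definition}

We prove the main theorem of \cite{LOWX}, together with a bound on the exit time.

\begin{thm}\label{thm:main}
Let $0<p<4$ and $|\omega|=\sqrt{p/4}$. Then $\phi_\omega(x-\omega t)$ is orbitally unstable. More precisely, there are $\varepsilon,C>0$ with the following property. If $0<a<\varepsilon$ and the solution with initial data $\vec u_0=(1+a)\vP_\omega$ exists and belongs to $U_\varepsilon(\vP_\omega)$ for $0\le t\le T$, then $T\le Ca^{-3/2}$.
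\end{thm}

The proof in \cite{LOWX} combines two virial identities. To cancel their first-order terms it needs a special orthogonality condition, a coercivity estimate adapted to that condition, and an expansion of the translation speed up to quadratic errors. The sign of the remaining terms is then found by explicit computation. None of these steps is needed here. We write $\vec u(t,\cdot+y)=\vP_\lambda+\vec\eta$, with orthogonality conditions for which coercivity is immediate, and use the following two ingredients.

(1) \emph{A linear functional.} Let $J$ be the skew-symmetric operator in \eqref{eq:system}. We choose a time-independent test function $\vec g_a$ with $J\vec g_a$ close to $\partial_\omega\vP_\omega$, and set $I(t)=-\langle\vec u(t,\cdot+y(t)),\vec g_a\rangle$. Then $I$ is bounded, and to leading order
\[
I'(t)=Q(\vP_\lambda)-Q(\vec u_0).
\]
For $\omega>0$, the critical frequency minimizes $\lambda\mapsto Q(\vP_\lambda)$. The right-hand side therefore has a positive lower bound as soon as $Q(\vec u_0)<Q(\vP_\omega)$.

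(2) \emph{A pointwise bound for the nonlinearity.} In $I'(t)$, the Taylor remainder of $f$ at $\phi_\lambda$ is multiplied by $\partial_\lambda\phi_\lambda$. The decay of this factor compensates for the singularity of $f''$ at $0$, so the error is quadratic for every $p>0$.

The first ingredient builds on earlier work. Functionals of this kind go back to \cite{GSS}, and Ohta \cite{Ohta} and Maeda \cite{Maeda} used them in degenerate cases with invertible $J$. The idea of approximating the desired direction from the range of $J$ is due to Lin \cite{Lin}; see also \cite{VWW}. The work closest to ours in method is that of Chiron \cite{Chiron}, who combined these ideas for degenerate traveling waves of the nonlinear Schr\"odinger equation with nonzero conditions at infinity. A truncated primitive similar to $\vec g_a$ appears in \cite{Ning}, as a correction to a virial functional. Our initial data and the energy argument of Lemma \ref{lem:upper} follow \cite{LOWX}. Apart from the local theory recalled above, we use only textbook facts.

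Section \ref{sec:pre} contains the basic identities. Sections \ref{sec:coer} and \ref{sec:mod} prove the standard coercivity and modulation lemmas, and Section \ref{sec:proof} proves Theorem \ref{thm:main}.

\section{Preliminary}\label{sec:pre}

\subsection{Notations}
The map $(u,v)(t,x)\mapsto(u,-v)(t,-x)$ preserves \eqref{eq:system} and exchanges $\vP_\omega$ and $\vP_{-\omega}$. So from now on we take
\[
0<p<4,\qquad \omega=\sqrt{p/4}>0 .
\]
The parameter $\lambda$ ranges over a fixed compact interval in $(0,1)$ with $\omega$ in its interior. We write $A\lesssim B$ for $A\le CB$, $A=O(B)$ for $|A|\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. The constants depend only on $p$; in particular, they are independent of $a$, $\varepsilon$ and $T$. The bracket $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing of scalar or vector functions, extended by duality, and $X^*=H^{-1}(\R)\times L^2(\R)$. The components of $\vec\eta$ are always called $\xi$ and $\eta$.

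\subsection{Some basic definitions and properties}
Let $S_\lambda=E+\lambda Q$. Since $f\in C^1$ and $H^1\subset L^\infty$, this functional is $C^2$ on $X$, and $S_\lambda''$ is bounded on bounded sets. We have
\[
E'(\vec u)=\begin{pmatrix}-u_{xx}+u-f(u)\\ v\end{pmatrix},\qquad
Q'(\vec u)=\sigma\vec u,\qquad\text{where }
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
With $J=\sigma\partial_x$, a solution of \eqref{eq:system} satisfies
\begin{equation}\label{eq:ham}
\partial_t\vec u=JE'(\vec u),\qquad \partial_x\vec u=JQ'(\vec u).
\end{equation}
In particular, it is $C^1$ in time with values in $H^{-1}\times H^{-2}$.

By \eqref{eq:phi}, the map $\lambda\mapsto\vP_\lambda$ is smooth with values in the Schwartz class, and differentiating $\log\phi_\lambda$ gives
\begin{equation}\label{eq:decay}
|\partial_\lambda\phi_\lambda(x)|\lesssim(1+|x|)\phi_\lambda(x).
\end{equation}
Equation \eqref{eq:elliptic} and its derivative in the frequency yield
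\begin{equation}\label{eq:crit}
S_\lambda'(\vP_\lambda)=0,\qquad S_\lambda''(\vP_\lambda)\partial_\lambda\vP_\lambda=-Q'(\vP_\lambda).
\end{equation}

The condition $\omega^2=\frac p4$ enters only through the following lemma.

\begin{lem}\label{lem:q}
The function $q(\lambda)=Q(\vP_\lambda)$ satisfies
\[
q(\omega)<0,\qquad |q'(\lambda)|\lesssim|\lambda-\omega|,\qquad q(\lambda)-q(\omega)\sim(\lambda-\omega)^2 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:phi}, $q(\lambda)=-\lambda(1-\lambda^2)^{\frac2p-\frac12}\|\phi_0\|_{L^2}^2$. Hence
\[
q'(\lambda)=(\lambda-\omega)\cdot\frac4p(\lambda+\omega)(1-\lambda^2)^{\frac2p-\frac32}\|\phi_0\|_{L^2}^2,
\]
and the factor multiplying $\lambda-\omega$ lies between two positive constants.
\end{proof}

The next lemma will give the main term of $I'(t)$.

\begin{lem}\label{lem:key}
If $\vec w=\vP_\lambda+\vec\eta$ and $\|\vec\eta\|_X\le1$, then
\[
\big\langle S_\lambda'(\vec w),\partial_\lambda\vP_\lambda\big\rangle=q(\lambda)-Q(\vec w)+O\big(\|\vec\eta\|_X^2\big).
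\]
\end{lem}

\begin{proof}
Put $N=f(\phi_\lambda+\xi)-f(\phi_\lambda)-f'(\phi_\lambda)\xi$, so that $S_\lambda'(\vec w)=S_\lambda''(\vP_\lambda)\vec\eta-(N,0)^T$. Using \eqref{eq:crit} and the fact that $Q$ is quadratic, we get
\begin{align*}
\big\langle S_\lambda'(\vec w),\partial_\lambda\vP_\lambda\big\rangle
&=-\big\langle Q'(\vP_\lambda),\vec\eta\big\rangle-\langle N,\partial_\lambda\phi_\lambda\rangle\\
&=q(\lambda)-Q(\vec w)+Q(\vec\eta)-\langle N,\partial_\lambda\phi_\lambda\rangle .
\end{align*}
Since $|Q(\vec\eta)|\le\|\vec\eta\|_X^2$, it suffices to show that $|N\,\partial_\lambda\phi_\lambda|\lesssim\xi^2$ pointwise.

If $p\ge1$, this holds because $f'$ is locally Lipschitz and $\|\xi\|_{L^\infty}\lesssim1$. If $p<1$, then $|r^p-1|\le|r-1|$ for $r\ge0$. Taking $r=|\phi_\lambda+s|/\phi_\lambda$ gives
\[
|f'(\phi_\lambda+s)-f'(\phi_\lambda)|\le(p+1)\phi_\lambda^{p-1}|s|\qquad\text{for all }s\in\R .
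\]
Integrating from $s=0$ to $s=\xi$, we find $|N|\le\phi_\lambda^{p-1}\xi^2$. By \eqref{eq:decay},
\[
|N\,\partial_\lambda\phi_\lambda|\lesssim(1+|x|)\phi_\lambda^p\,\xi^2\lesssim\xi^2. \qedhere
\]
\end{proof}

\section{Coercivity}\label{sec:coer}

The operator $L=-\partial_x^2+1-\omega^2-(p+1)\phi_\omega^p$ has essential spectrum $[1-\omega^2,\infty)$. By Sturm's oscillation theorem \cite[Chapter 2]{BeSh}, its eigenvalues below $1-\omega^2$ are simple, and the $n$th eigenfunction has exactly $n-1$ zeros. Now $L\partial_x\phi_\omega=0$, and $\partial_x\phi_\omega$ has exactly one zero. So $0$ is the second eigenvalue, and the first eigenvalue $\mu<0$ has an eigenfunction $\chi>0$. We impose orthogonality to these two eigenfunctions:
\begin{equation}\label{eq:orth}
\langle\xi,\partial_x\phi_\omega\rangle=\langle\xi,\chi\rangle=0 .
\end{equation}

\begin{lem}\label{lem:coer}
If $\vec\eta\in X$ satisfies \eqref{eq:orth} and $|\lambda-\omega|+\|\vec\eta\|_X$ is small enough, then
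\[
\|\vec\eta\|_X^2\lesssim S_\lambda(\vP_\lambda+\vec\eta)-S_\lambda(\vP_\lambda).
\]
\end{lem}

\begin{proof}
The spectral theorem gives $\|\xi\|_{L^2}^2\lesssim\langle L\xi,\xi\rangle$. Since also $\|\xi_x\|_{L^2}^2\le\langle L\xi,\xi\rangle+C\|\xi\|_{L^2}^2$, we obtain
\[
\|\vec\eta\|_X^2\lesssim\langle L\xi,\xi\rangle+\|\eta+\omega\xi\|_{L^2}^2=\big\langle S_\omega''(\vP_\omega)\vec\eta,\vec\eta\big\rangle .
\]
By \eqref{eq:crit} and Taylor's formula, there is $\theta\in(0,1)$ with
\[
S_\lambda(\vP_\lambda+\vec\eta)-S_\lambda(\vP_\lambda)=\tfrac12\big\langle S_\lambda''(\vP_\lambda+\theta\vec\eta)\vec\eta,\vec\eta\big\rangle .
\]
The lemma follows because $S_\lambda''(\vP_\lambda+\theta\vec\eta)\to S_\omega''(\vP_\omega)$ in operator norm from $X$ to $X^*$ as $|\lambda-\omega|+\|\vec\eta\|_X\to0$.
\end{proof}

\section{Modulation}\label{sec:mod}

In this section $\varepsilon>0$ is sufficiently small, and $\vec u$ is a solution of \eqref{eq:system} with $\vec u(t)\in U_\varepsilon(\vP_\omega)$ for $t\in[0,T]$. The two parameters are chosen one after the other, and $\lambda$ will never be differentiated in time.

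\begin{lem}\label{lem:mod}
There are functions $y$ and $\lambda$ on $[0,T]$, with $y\in C^1$, such that
\[
\vec w(t)=\vec u\big(t,\cdot+y(t)\big),\qquad \vec\eta(t)=\vec w(t)-\vP_{\lambda(t)}
\]
satisfy \eqref{eq:orth} and $|\lambda-\omega|+\|\vec\eta\|_X\lesssim\varepsilon$.
\end{lem}

\begin{proof}
The function $F(t,y)=\langle u(t),\partial_x\phi_\omega(\cdot-y)\rangle$ is $C^1$, and $\partial_yF=\langle u_x(t,\cdot+y),\partial_x\phi_\omega\rangle$. Given $t$, choose $z$ with $\|\vec u(t,\cdot+z)-\vP_\omega\|_X<\varepsilon$. For some $r>0$ depending only on $p$, we have
\[
|F(t,z)|\lesssim\varepsilon,\qquad \partial_yF(t,y)\ge\tfrac12\|\partial_x\phi_\omega\|_{L^2}^2\quad\text{for }|y-z|\le r .
\]
So $F(t,\cdot)$ has exactly one zero $y(t)$ in $[z-r,z+r]$, and $|y(t)-z|\lesssim\varepsilon$. In particular, $\|\vec w(t)-\vP_\omega\|_X\lesssim\varepsilon$. Any other choice $z'$ satisfies $\|\phi_\omega(\cdot-z)-\phi_\omega(\cdot-z')\|_{L^2}<2\varepsilon$, hence $|z-z'|<r/2$, and gives the same zero. Since one $z$ serves for all nearby times, the implicit function theorem shows that $y\in C^1$.

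Next, let $m(\lambda)=\langle\phi_\lambda,\chi\rangle$. Differentiating \eqref{eq:elliptic} gives $L\partial_\omega\phi_\omega=2\omega\phi_\omega$, so $\mu\,m'(\omega)=2\omega\langle\phi_\omega,\chi\rangle\ne0$. Thus $m$ has a smooth local inverse near $\omega$, and we define
\[
\lambda(t)=m^{-1}\big(\langle u(t,\cdot+y(t)),\chi\rangle\big)=\omega+O(\varepsilon).
\]
Then $\langle\xi,\chi\rangle=0$ and $\|\vec\eta\|_X\lesssim\varepsilon$. Finally, $\langle\xi,\partial_x\phi_\omega\rangle=F(t,y(t))=0$ because $\phi_\lambda$ is even and $\partial_x\phi_\omega$ is odd.
\end{proof}

\begin{lem}\label{lem:dyn}
For every time-independent Schwartz function $\vec g:\R\to\R^2$,
\begin{equation}\label{eq:weak}
\frac{\mathrm d}{\mathrm dt}\langle\vec w,\vec g\rangle=-\big\langle S_\lambda'(\vec w)+(\dot y-\lambda)Q'(\vec w),\,J\vec g\big\rangle .
\end{equation}
Moreover, $|\dot y-\lambda|\lesssim\|\vec\eta\|_X$.
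\end{lem}

\begin{proof}
By \eqref{eq:ham}, $\partial_t\vec w=J\big(E'(\vec w)+\dot y\,Q'(\vec w)\big)$, which gives \eqref{eq:weak}. Take $\vec g=(\partial_x\phi_\omega,0)^T$. Then $\langle\vec w,\vec g\rangle=0$ for all $t$, and \eqref{eq:weak} becomes
\[
(\dot y-\lambda)\langle\phi_\lambda+\xi,\partial_x^2\phi_\omega\rangle=-\langle\eta+\lambda\xi,\partial_x^2\phi_\omega\rangle .
\]
The pairing on the left equals $-\|\partial_x\phi_\omega\|_{L^2}^2+O(\varepsilon)$, and the estimate follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $\varepsilon$ be small and $0<a<\varepsilon$. Suppose that the solution with data $\vec u_0=(1+a)\vP_\omega$ stays in $U_\varepsilon(\vP_\omega)$ on $[0,T]$, and take $y,\lambda,\vec w,\vec\eta$ from Lemma \ref{lem:mod}. Define
\[
h(\lambda)=q(\lambda)-Q(\vec u_0).
\]
Since $Q(\vec u_0)=(1+a)^2q(\omega)$, Lemma \ref{lem:q} gives
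\begin{equation}\label{eq:h}
h(\lambda)=(2a+a^2)|q(\omega)|+q(\lambda)-q(\omega)\sim a+(\lambda-\omega)^2 .
\end{equation}

\subsection{The functional $I(t)$ and the structure of $I'(t)$}
Fix $\rho\in C_c^\infty(\R)$ with $\rho=1$ on $[-1,1]$. With $\vec\psi=\partial_\lambda\vP_\lambda|_{\lambda=\omega}$, set
\[
\vec g_a(x)=\rho(ax)\int_0^x\sigma\vec\psi(s)\,\mathrm ds,\qquad I(t)=-\langle\vec w(t),\vec g_a\rangle .
\]
The function $\vec g_a$ is $O(1)$ and is supported in an interval of length $O(1/a)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Ibound}
|I(t)|\lesssim a^{-1/2}.
\end{equation}

\begin{lem}\label{lem:I}
We have $I'(t)=h(\lambda)+O\big(h(\lambda)^{1/2}\|\vec\eta\|_X+\|\vec\eta\|_X^2\big)$.
\end{lem}

\begin{proof}
By definition,
\[
J\vec g_a-\vec\psi=\big(\rho(ax)-1\big)\vec\psi+a\rho'(ax)\int_0^x\vec\psi(s)\,\mathrm ds .
\]
Both terms are $O(a^{1/2})$ in $X$, because $\vec\psi$ is a Schwartz function and $\|a\rho'(a\,\cdot)\|_{H^1}\lesssim a^{1/2}$. So by \eqref{eq:h},
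\[
\|J\vec g_a-\partial_\lambda\vP_\lambda\|_X\lesssim a^{1/2}+|\lambda-\omega|\lesssim h(\lambda)^{1/2}.
\]
On the other hand, $S_\lambda'(\vP_\lambda)=0$ and Lemma \ref{lem:dyn} give
\[
\|S_\lambda'(\vec w)+(\dot y-\lambda)Q'(\vec w)\|_{X^*}\lesssim\|\vec\eta\|_X .
\]
Replacing $J\vec g_a$ by $\partial_\lambda\vP_\lambda$ in \eqref{eq:weak}, we therefore obtain
\[
I'(t)=\big\langle S_\lambda'(\vec w),\partial_\lambda\vP_\lambda\big\rangle+(\dot y-\lambda)\big\langle Q'(\vec w),\partial_\lambda\vP_\lambda\big\rangle+O\big(h(\lambda)^{1/2}\|\vec\eta\|_X\big).
\]
The first term is $h(\lambda)+O(\|\vec\eta\|_X^2)$ by Lemma \ref{lem:key}, since $Q(\vec w)=Q(\vec u_0)$. In the second term, $|\dot y-\lambda|\lesssim\|\vec\eta\|_X$, and Lemma \ref{lem:q} gives
\[
\big\langle Q'(\vec w),\partial_\lambda\vP_\lambda\big\rangle=q'(\lambda)+O(\|\vec\eta\|_X)=O\big(h(\lambda)^{1/2}+\|\vec\eta\|_X\big). \qedhere
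\]
\end{proof}

\subsection{Upper control of $\|\vec\eta\|_X$}

\begin{lem}\label{lem:upper}
We have $\|\vec\eta\|_X^2\lesssim h(\lambda)^{3/2}$.
\end{lem}

\begin{proof}
Let $k(s)=S_s(\vec u_0)-S_s(\vP_s)$. Lemma \ref{lem:coer} and the conservation of $E$ and $Q$ give $\|\vec\eta\|_X^2\lesssim k(\lambda)$. Since $S_s'(\vP_s)=0$, we have $k(\omega)=O(a^2)$ and $k'(s)=Q(\vec u_0)-q(s)=-h(s)$. Hence, by \eqref{eq:h},
\[
k(\lambda)\lesssim a^2+a|\lambda-\omega|+|\lambda-\omega|^3\lesssim h(\lambda)^{3/2}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By \eqref{eq:h} and Lemma \ref{lem:mod}, $a\lesssim h(\lambda)\lesssim\varepsilon$. Lemmas \ref{lem:I} and \ref{lem:upper} then give
\[
I'(t)=h(\lambda)+O\big(h(\lambda)^{5/4}\big)=h(\lambda)\big(1+O(\varepsilon^{1/4})\big).
\]
Fix $\varepsilon$, depending only on $p$, so small that the last factor is at least $\frac12$. Then $I'(t)\gtrsim a$ on $[0,T]$, and \eqref{eq:Ibound} yields
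\[
aT\lesssim I(T)-I(0)\lesssim a^{-1/2}.
\]
Thus $T\le Ca^{-3/2}$. In particular, for no $a\in(0,\varepsilon)$ does the solution exist and remain in $U_\varepsilon(\vP_\omega)$ for all $t\ge0$. Since $(1+a)\vP_\omega\to\vP_\omega$ in $X$ as $a\to0$, the solitary wave is orbitally unstable. \qed

\end{document}
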